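\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ot}{\otimes}
\newcommand{\cf}{{\cal F}}
\newcommand{\cl}{{\cal L}}
\newcommand{\id}{{\rm id}}
\newcommand{\ket}{|0\rangle}
\newcommand{\bra}{\langle 0|}
\newcommand{\bl}{{\bf l}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\fin}{$\spadesuit$\medskip}

\begin{document}

\title{\bf Full chains of twists with parabolic carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We look for closed twisting elements whose carriers contain the maximal
nilpotent subalgebra ${\bf N}^+$ of a simple Lie algebra $g$ and need
not be solvable. For every $n$ the boundary $r$-matrix of
Cremmer--Gervais type, carried by a maximal parabolic subalgebra of
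$sl(n+1)$, is quantized by a chain of $n$ links of a new kind. Each link
is an explicit function of two commutative families obtained from
quantum minors. Closed formulas for this twist were known for $sl(3)$
and $sl(4)$. Combining the new chains with an invariant form of the
extended jordanian twist, we quantize explicitly every Frobenius
subalgebra containing ${\bf N}^+$ when $g$ is not of type $A$ or $E_6$,
and every solvable one for all $g$. The new links are also evaluated in
the fundamental representation.
\end{abstract}

\section{Introduction}

By a theorem of Drinfeld \cite{DR}, every skew solution $r$ of the
classical Yang--Baxter equation is the first order term of a twist. His
construction does not give the twist in closed form. Most closed formulas
are assembled from a few factors: abelian twists \cite{RES}, the
jordanian twist \cite{OGI} and its extensions \cite{KLM}. Products of
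extended twists, called {\bf chains}, were introduced in \cite{KLO}.
A chain is {\bf full} if its carrier contains ${\bf N}^+$.

Ananikian, Kulish and Lyakhovsky \cite{AKL} completed the construction of
full chains for the classical algebras. They asked whether the underlying
``matreshka'' effect persists for the exceptional ones. Tolstoy
\cite{TOL} stated a general formula for this effect without proof, and
$G_2$ was worked out in \cite{G2}. All these chains have solvable
carriers.

Much less is known when the carrier has a semisimple part. The basic
example is the boundary $r$-matrix of Gerstenhaber and Giaquinto
\cite{GG}, carried by the stabilizer of a hyperplane in $sl(n+1)$. Its
$R$-matrix in the vector representation was found in \cite{EH}. A closed
universal twist was obtained for $sl(3)$ by Lyakhovsky and Samsonov
\cite{LS} and for $sl(4)$ by Samsonov \cite{SAM}. Lyakhovsky \cite{LYA}
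treated certain parabolic subalgebras whose semisimple part is a sum of
copies of $sl(2)$. For general $n$, Kalmykov \cite{KAL} obtained a
quantization from Whittaker reduction, using a projector built of quantum
minors. Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT} constructed
unitary dual cocycles for the affine group and related groups by
Kohn--Nirenberg quantization. These two works characterize the twist
through an auxiliary representation. To our knowledge, no product formula
for it in $U\ot U$ has been given for $n>3$.

Our aim is to find such a formula and to use it in the problem of full
twists. There are two results.
\begin{itemize}
\item For every $n$ the boundary $r$-matrix of $sl(n+1)$ is quantized by
a chain of $n$ explicit exponentials (Theorem 1).
\item Let $\bl\supset{\bf N}^+$ be a Frobenius subalgebra of a simple Lie
algebra $g$. If $\bl$ is solvable, or if $g$ is not of type $A$ or $E_6$,
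then the $r$-matrices of all Frobenius functionals on $\bl$ are quantized
by explicit chains (Theorem 2).
\end{itemize}
We do not reach all nonsolvable carriers in types $A$ and $E_6$.

The passage from an invariant pairing to a twist is standard
\cite{EV,AL}, and the triangular decomposition we use occurs in
\cite{KAL,BGNT}. The new point is that the inverse pairing factorizes.
After one passes to a suitable smaller Frobenius subalgebra, the
remaining variables are two {\it commutative} families of quantum minors.
Their pairing is inverted by a first order difference equation. These
minors and difference operators are familiar from Gelfand--Tsetlin theory
\cite{NT,GKL}.

Section 3 gives the extended twist in invariant form, and Section 4
describes the possible carriers. The new chain is defined in Section 5
and its twist equation is proved in Section 6. Full chains are assembled
in Section 7. Section 8 contains the fundamental representation and an
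example.

\section{Basic definitions}

All algebras are over $\C$. The coproduct, counit and antipode of $U(g)$
are $\Delta$, $\epsilon$ and $S$. A {\bf twist} is a series
$\cf=1\ot1+\xi\cf^{(1)}+\dots\in U(g)^{\ot2}[[\xi]]$ such that
\begin{equation}\label{twist}
\cf_{12}(\Delta\ot\id)\cf=\cf_{23}(\id\ot\Delta)\cf,\qquad
(\epsilon\ot\id)\cf=(\id\ot\epsilon)\cf=1 .
\end{equation}
It {\bf quantizes} $r=\cf^{(1)}-\cf^{(1)}_{21}$. It defines the coproduct
$\Delta_\cf=\cf\Delta(\cdot)\cf^{-1}$ and the universal matrix
${\cal R}=\cf_{21}\cf^{-1}$. We use three standard rules.
\begin{itemize}
\item If $\cf'$ is a twist for $\Delta_\cf$, then $\cf'\cf$ is a twist
for $\Delta$.
\item If $w=1+O(\xi)$ and $\epsilon(w)=1$, then
$(w^{-1}\ot w^{-1})\cf\Delta(w)$ is a twist together with $\cf$.
\item If the elements $a_i,b_i$ are primitive and all commute, then
$\exp\sum a_i\ot b_i$ is a twist \cite{RES}.
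\end{itemize}

A subalgebra $\bl\subset g$ is {\bf Frobenius} if the form
$\omega(x,y)=c([x,y])$ is nondegenerate for some $c\in\bl^*$. Choose a
basis with $\omega(y_i,x_j)=\delta_{ij}$ and
$\omega(x_i,x_j)=\omega(y_i,y_j)=0$. Then
$$
r_c=\sum y_i\wedge x_i,\qquad y\wedge x=y\ot x-x\ot y,
$$
solves the classical Yang--Baxter equation and has the {\bf carrier}
$\bl$. The Frobenius functionals $c$ form a connected set which is a union
of open coadjoint orbits, hence a single orbit. So for a given $\bl$ all
the $r_c$ are conjugate, and it suffices to quantize one of them.

\section{Extended twists in invariant form}

Let $\theta$ be the highest root of a simple ideal of a semisimple algebra
$g$. Put $H=\theta^\vee/2$ and $E=E_\theta$. Let $V$ be the eigenspace of
${\rm ad}\,H$ with eigenvalue $1/2$. It has a basis $P_i,Q_i$ with
$[P_i,Q_j]=\delta_{ij}E$ and $[P_i,P_j]=[Q_i,Q_j]=0$. With
$\sigma=\ln(1+\xi E)$, the extended jordanian twist \cite{KLM} is
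$$
\cf_{\cal E}=\exp\Big\{\xi\sum P_i\ot Q_ie^{-\sigma/2}\Big\}\,
\Phi_{\cal J},\qquad \Phi_{\cal J}=\exp\{H\ot\sigma\}.
$$
Put
$$
x=e^{\sigma/2}\ot1,\quad y=1\ot e^{\sigma/2},\quad t^2=\xi^2E\ot E,\quad
\Omega=\sum P_i\wedge Q_i ,
$$
and define the {\bf link}
\begin{equation}\label{link}
\cl_\theta=\exp\Big\{\frac{\xi\,\Omega}{t}\arctan\frac{t}{x+y}\Big\}\,
\Phi_{\cal J}.
\end{equation}
Only even powers of $t$ occur here. The element $w$ below is, up to
ordering, the one found in \cite{AKL} and \cite{TOL}. The invariance
statement was announced in \cite{TOL}.

\st{Proposition 1.} {\it The link $\cl_\theta$ is a twist quantizing
$H\wedge E+\Omega$. It commutes with $\Delta(z)$ for every $z$ in the
centralizer of $H$ and $E$. Moreover,
$$
\cl_\theta=(w^{-1}\ot w^{-1})\cf_{\cal E}\Delta(w),\qquad
w=\exp\Big\{-\frac{\sigma}{4E}\sum(P_iQ_i+Q_iP_i)\Big\}.
$$
In particular, the elements $wzw^{-1}$ are primitive for the coproduct
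twisted by $\cf_{\cal E}$.}

\st{Proof.} The centralizer acts on $V$ symplectically, so it preserves
$\Omega$. Hence everything follows from the last formula, and we may assume
$V\ne0$. Absorb $\xi$ into $E$ and the $Q_i$. Mark the tensor factors by
$a,b=1,2$, so that $E_1=x^2-1$ and $E_2=y^2-1$. Twisting by
$\Phi_{\cal J}$ gives
$$
\Delta_{\cal J}(v)=yv^{(1)}+v^{(2)}\quad(v\in V),\qquad
\Delta_{\cal J}(e^{\sigma/2})=xy .
$$
The elements
$N_{ab}=\frac12\sum_i(P_i^{(a)}Q_i^{(b)}+Q_i^{(b)}P_i^{(a)})$ span a Lie
algebra over $\C[[E_1,E_2]]$. It acts faithfully on the plane spanned by
$P_i^{(1)},P_i^{(2)}$, because
$$
[N_{ab},P_i^{(c)}]=-\delta_{bc}E_bP_i^{(a)},\qquad
[N_{ab},Q_i^{(c)}]=\delta_{ac}E_aQ_i^{(b)} .
$$
We must compute
$$
\Phi=(w^{-1}\ot w^{-1})\,\exp\{y^{-1}N_{12}\}\,\Delta_{\cal J}(w).
$$
By the Campbell--Hausdorff formula, $\Phi$ is the exponential of an element
of this Lie algebra. It is therefore determined by its adjoint action $M$
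on the $P$-plane. Let $M'$ be its action on the $Q$-plane.

We have $wP_iw^{-1}=e^{\sigma/2}P_i$ and $wQ_iw^{-1}=e^{-\sigma/2}Q_i$.
The three factors of $\Phi$, taken from the right, move the vector
$u=(y,1)$ as follows:
$$
\begin{array}{ll}
P\hbox{-plane}:& u\mapsto xy\,(y,1)\mapsto xy\,(y^{-1},1)\mapsto(1,x),\\[2pt]
Q\hbox{-plane}:& u\mapsto (xy)^{-1}(y,1)\mapsto(xy)^{-1}(y,x^2)\mapsto(1,x).
\end{array}
$$
Their determinants on the $P$-plane are $xy$, $1$ and $(xy)^{-1}$. Thus
$Mu=M'u=u'=(1,x)$ and $\det M=1$.

The commutator pairs the two planes by the form
$E_1p_1q_1+E_2p_2q_2$, and this pairing is preserved. So $M$ maps $u^\bot$
to $u'^\bot$. Both $u$ and $u'$ have square length $x^2y^2-1\neq0$.
Hence $M$ is the rotation taking $u$ to $u'$. The tangent of its angle is
$$
\frac{t\,(xy-1)}{yE_1+xE_2}=\frac{t}{x+y}.
$$
Finally, $\Omega=N_{12}-N_{21}$ generates rotations with angular velocity
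$t$. This gives (\ref{link}). \fin

\section{Carriers containing ${\bf N}^+$}

Let $g$ be simple, with Cartan subalgebra ${\bf H}$, simple roots
$\alpha_i$ and fundamental weights $\varpi_i$. Put $g_1=g$. Choose the
highest root $\theta_k$ of a simple ideal of $g_k$, and let $g_{k+1}$ be
the semisimple subalgebra whose roots are the roots of $g_k$ orthogonal to
$\theta_k$. If we continue until $g_{m+1}=0$, we obtain Kostant's cascade
$\theta_1,\dots,\theta_m$. Denote its span by $K$ and its annihilator in
${\bf H}$ by ${\bf H}^\bot$. We need three known facts.

\begin{itemize}
\item[(a)] If $\bl\supset{\bf N}^+$ is a subalgebra, then
$[\bp,\bp]\subset\bl\subset\bp$ for a standard parabolic $\bp$. This is the
description of horospherical subgroups \cite{TIM}, applied to the algebraic
hull of $\bl$, which has the same derived algebra as $\bl$.
\item[(b)] Let $w_0$ be the longest element of the Weyl group and write
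$\varpi_{i^*}=-w_0\varpi_i$. The weights $\varpi_i+\varpi_{i^*}$ span $K$.
Each of them is the weight of a nonzero ${\bf N}^+$-invariant $\Theta_i$
in the symmetric algebra of ${\bf N}^+$ \cite{KOS}.
\item[(c)] Let $\Pi'$ be the set of simple roots of the Levi factor of
$\bp$, and let $K'$ be the span of its cascade. The index of $\bp$, that is,
the dimension of a generic coadjoint stabilizer, equals
${\rm codim}(K+K')+\dim(K\cap K')$ \cite{TY,JOS}.
\end{itemize}
For $\bl=\bp$ the next statement is a known consequence of (c); compare
\cite{PAN}.

\st{Proposition 2.} {\it Let $\bl\supset{\bf N}^+$ be Frobenius. If $\bl$
is solvable, then $\bl={\bf t}\oplus{\bf N}^+$ with
${\bf H}={\bf t}\oplus{\bf H}^\bot$. If $\bl$ is not solvable and $g$ is
not of type $A$ or $E_6$, then $g=so(2N)$ with $N\geq5$ odd and $\bl$ is
parabolic. In that case, up to the diagram automorphism,
$\Pi'=\{\alpha_N\}$ or $\Pi'=\{\alpha_{N-2},\alpha_N\}$.}

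\st{Proof.} Take $\bp$ as in (a) and a generic $c\in\bp^*$. The orthogonal
complement ${\bf s}$ of the ideal $\bl$ in $\bp$ is the stabilizer of
$c|_\bl$, and $\bp=\bl\oplus{\bf s}$. Since
$[{\bf s},{\bf s}]\subset{\bf s}\cap\bl=0$, it is also the stabilizer of
$c$. Thus $\dim{\bf s}$ is the index of $\bp$, and ${\bf s}$ embeds in
$\bp/[\bp,\bp]$.

Two kinds of characters of $\bp$ vanish on ${\bf s}$. First, if
$\alpha_i,\alpha_{i^*}\notin\Pi'$, then $\Theta_i$ is a semi-invariant of
$\bp$ with $\Theta_i(c)\ne0$. So $\varpi_i+\varpi_{i^*}$ vanishes on
${\bf s}$. Second, ${\bf s}$ acts symplectically on $\bl$ and trivially on
$\bp/\bl$. So the character ${\rm tr}\,{\rm ad}_\bp$ vanishes on ${\bf s}$.
This character is a combination of all the $\varpi_i$,
$\alpha_i\notin\Pi'$, with positive coefficients.

If $\Pi'=\emptyset$, the image of ${\bf s}$ in ${\bf H}$ lies in
${\bf H}^\bot$, and by (c) it equals ${\bf H}^\bot$. This proves the first
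claim. Now let $\Pi'\neq\emptyset$, so that $K'\neq0$.

If $w_0=-1$, the characters of the first kind force ${\bf s}=0$, whereas
(c) gives $\dim{\bf s}=\dim K'>0$. So this case does not occur.

It remains to consider $so(2N)$ with $N$ odd. Here $K$ is the hyperplane
fixed by the interchange of $\alpha_{N-1}$ and $\alpha_N$. If neither of
these roots is in $\Pi'$, the characters of the first kind give
$\dim{\bf s}\leq1$, whereas (c) gives $1+\dim K'>1$. So at least one of
them is in $\Pi'$. Then the two kinds together span all characters of
$\bp$. Hence ${\bf s}=0$ and $\bl=\bp$. By (c), $K'$ is a line not
contained in $K$. Therefore $\Pi'$ has type $A_1$ or $A_2$ and contains
exactly one of $\alpha_{N-1},\alpha_N$. \fin

\section{Parabolic chains for $U(sl(n+1))$}

In $gl(n+1)$ consider the subalgebra
$$
\bl_n=\langle E_{ij}\mid i\leq n,\ j\leq n+1\rangle=\bq\oplus\bn,
$$
where $\bq$ is spanned by the $E_{ij}$ with $j\le i\le n$, and $\bn$ by the
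$E_{ij}$ with $i<j\leq n+1$. The projection $gl(n+1)\to sl(n+1)$ maps
$\bl_n$ isomorphically onto the stabilizer of a hyperplane. Give $E_{ij}$
the {\bf weight} $j-i$, and put $c(E_{ij})=\delta_{j,i+1}$. Both $\bq$ and
$\bn$ are isotropic for $\omega$.

The chain is based on the injections
\begin{equation}\label{tau}
\tau_n:\bl_{n-1}\longrightarrow\bl_n,\qquad
\tau_n(E_{ij})=(-1)^{i+j+1}E_{n+1-j,\,n+1-i}.
\end{equation}
They preserve the weight, the functional $c$ and the decomposition
$\bq\oplus\bn$. The image of $\tau_n$ is
$\bk=\langle E_{ij}\mid i\le n,\ 2\le j\le n\rangle$. For $0\le k<n$ put
$$
f_k=\sum_{j=1}^{n-k}E_{j+k,j},\qquad
e_{k+1}=\sum_{i=1}^{n-k}E_{i,i+k+1}.
$$

\st{Lemma 1.} {\it The form $\omega$ is nondegenerate on $\bl_n$, and
$r_n=r_c$ satisfies
$r_n=\sum_kf_k\wedge e_{k+1}+(\tau_n\ot\tau_n)r_{n-1}$, with $r_0=0$.}

\st{Proof.} On $gl(n)\supset\bk$ we have $c(X)={\rm tr}(f_1X)$, and
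$f_k=f_1^k$ commutes with $f_1$. So $f_k$ is orthogonal to $\bk$. For
$j\le i\le n$ one finds $\omega(E_{ij},e_m)=\delta_{j1}\delta_{mi}$. So
$e_m$ is orthogonal to $\bk$, and $\omega(f_k,e_{m+1})=\delta_{km}$. Since
$\bk$ has codimension $2n$, the lemma follows by induction. \fin

Up to conjugation, $r_n$ is the boundary $r$-matrix of \cite{GG}. Define
polynomials $a_k(u)\in U(\bq)[u]$ and $\beta_k(u)\in U(\bn)[u]$ by
$a_0=\beta_0=1$ and
\begin{eqnarray}
a_k(u)&=&(u-k+1)\,a_{k-1}(u)+\sum_{j=1}^kE_{kj}\,a_{j-1}(u),\label{arec}\\
\beta_k(u)&=&\sum_{i=1}^k\,(E_{i,k+1}+\delta_{ik})
\Big(\prod_{j=i+1}^k(u-j+2)\Big)\beta_{i-1}(u).\label{brec}
\end{eqnarray}
Write $a=a_n$ and $\beta=\beta_n$. The polynomial $a$ is monic of degree
$n$, and $\deg\beta\le n-1$. By Lemma 4 below, the coefficients of $a$
commute with each other, and so do those of $\beta$.

Write formally $a(u)=\prod_{i=1}^n(u+\lambda_i)$. Any symmetric polynomial
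in the $\lambda_i$ is then an element of $U(\bq)$. Let $\phi_k$ be the
polynomial with $\phi_k(0)=0$ and $\phi_k(x)-\phi_k(x-1)=x^k$. Put
\begin{equation}\label{XY}
X_k=\sum_{i=1}^n\big(\phi_k(\lambda_i)-\phi_k(1-i)\big),\qquad
\sum_{k\ge0}Y_kx^k=\ln\beta(-x).
\end{equation}
The $Y_k$ lie in the completion of $U(\bn)$ by weight. The new link and the
chain are
\begin{equation}\label{chain}
\Psi_n=\exp\Big\{\sum_{k\ge0}X_k\ot Y_k\Big\},\qquad
\cf_n=\Psi_n\cdot(\tau_n\ot\tau_n)\cf_{n-1},\qquad\cf_0=1 .
\end{equation}
The link is a product of shifted factorials. On an eigenvector for which
all $\lambda_i+i-1$ are nonnegative integers, it acts in the second factor
as $\prod_i\prod_{x=2-i}^{\lambda_i}\beta(-x)$. For $n=1$ it is the
jordanian twist $\exp\{E_{11}\ot\ln(1+E_{12})\}$.

\st{Theorem 1.} {\it For every $n$, the substitution
$E_{ij}\mapsto\xi^{j-i}E_{ij}$ turns $\cf_n$ into a twist of $U(\bl_n)$
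quantizing $r_n$. On the tensor product of two finite-dimensional
$sl(n+1)$-modules this twist is a polynomial in $\xi$.}

\medskip
We first deal with the dependence on $\xi$.

\st{Lemma 2.} {\it The exponent of $\Psi_n$ has only components of positive
weight. Each of them is a finite sum, and the component of weight one is
$\sum_kf_k\ot e_{k+1}$.}

\st{Proof.} By (\ref{brec}), a product of $q\geq1$ generators of total
weight $d$ enters $\beta$ with a polynomial factor of degree at most $d-q$.
Inspecting the terms with $q=1$, we get
\begin{equation}\label{low}
[u^k]\big(\beta(u)-1\big)=e_{k+1}+\dots,\qquad Y_k=(-1)^ke_{k+1}+\dots,
\end{equation}
where the dots have weight greater than $k+1$, and $e_m=0$ for $m>n$.

By (\ref{arec}), the coefficient $a^{(s)}$ of $u^{n-s}$ in $a$ has weights
at least $1-s$. For $s>1$ its component of weight $1-s$ is $f_{s-1}$.
The element $X_k$ is a combination of monomials
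$a^{(s_1)}\cdots a^{(s_q)}$ with $s_j\le n$ and $\sum s_j\le k+1$. Such a
monomial has weights at least $q-\sum s_j\ge-(k+1)(1-1/n)$. Hence
$X_k\ot Y_k$ has weights at least $(k+1)/n$, which proves the first two
claims.

Next, $X_0=f_0$. For $k\geq1$ the weights of $X_k$ are at least $-k$, and
the weight $-k$ comes only from $a^{(k+1)}$, with $k<n$. By Newton's
formulas this term has the coefficient $(-1)^k$ in $X_k$. Together with
(\ref{low}) this gives the last claim. \fin

So after the substitution $\cf_n$ is a power series in $\xi$, and by
Lemma 1 its first order term gives $r_n$. It is polynomial on
finite-dimensional modules, because only finitely many weights act there.
The counit conditions hold because $\epsilon(X_k)=\epsilon(Y_k)=0$. It
remains to prove the first equation in (\ref{twist}).

\section{Quantum minors and the twist equation}

Let $\chi=-c|_\bn$, which is a character of $\bn$. Let $W$ be the
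$\bl_n$-module induced from $\chi$, with generator $\ket$. Then
$W\cong U(\bq)$, and the counit defines a functional $\bra$ on $W$ that
vanishes on $\bq W$. Denote by $z\mapsto\hat z$ the automorphism of $U(\bn)$
with $\hat x=x-\chi(x)$ for $x\in\bn$.

Consider series $J=\sum_\alpha p_\alpha\ot z_\alpha$ with
$p_\alpha\in U(\bq)$ and $z_\alpha\in U(\bn)$, having finitely many terms
for each weight of $z_\alpha$. We say that $J$ {\bf inverts the pairing} if
\begin{equation}\label{inv}
\sum_\alpha\bra\hat z\,p_\alpha\ket\;z_\alpha=S(z)
\qquad\hbox{for all }z\in U(\bn).
\end{equation}
The next lemma is the usual fusion argument \cite{EV,AL}, adapted to $W$.

\st{Lemma 3.} {\it {\rm(i)} Each $w\in W$ is killed by $\hat z$ for all $z$
of sufficiently large weight. If $\bra\hat zw=0$ for all $z$, then $w=0$.

{\rm(ii)} If $J$ inverts the pairing, then
$(\Delta\ot\id)(J)J_{12}=(\id\ot\Delta)(J)J_{23}$ on the tensor product of
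any three finite-dimensional rational $gl(n+1)$-modules.}

\st{Proof.} (i) Filter $W$ by giving an element of $\bq$ of weight $-d$ the
degree $d+1$. Let $x\in\bn$ have weight $k$. Commuting $\hat x$ through a
monomial, one sees by induction on its length that $\hat x$ lowers the
degree by $k$. This gives the first claim.

The same computation shows that $\hat x$ induces a derivation $\partial_x$
of the polynomial algebra ${\rm gr}\,W$. For $y\in\bq$ it is given by
$\partial_xy=[x,y]$ if $[x,y]\in\bq$, and by $\partial_xy=\chi([x,y])$
otherwise. By Lemma 1, the values of the vector fields $\partial_x$ at the
origin span the tangent space. Hence some product
$\partial_{x_1}\cdots\partial_{x_s}$, with homogeneous $x_j$, takes the
leading symbol of a given $w\ne0$ to a nonzero constant. This constant
equals $\bra\hat x_1\cdots\hat x_sw$.

(ii) Call $s\in W\ot V$ singular if $(\hat x\ot1+1\ot x)s=0$ for all
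$x\in\bn$. A singular vector satisfies
$(\bra\hat z\ot1)s=S(z)(\bra\ot1)s$. By (i) it is determined by its leading
term $(\bra\ot1)s$.

For $v\in V$ put $s=J(\ket\ot v)$. By (\ref{inv}),
$$
(\bra\hat z\ot1)(\hat x\ot1+1\ot x)s=S(zx)v+xS(z)v=0 .
$$
So $s$ is singular, with leading term $v$. It defines a homomorphism
$I_v:W\to W\ot V$ with $I_v\ket=s$. The singular vector
$(I_{v_1}\ot1)I_{v_2}\ket$ has leading term $J(v_1\ot v_2)$. Therefore
$(I_{v_1}\ot1)I_{v_2}=I_{J(v_1\ot v_2)}$. Computing a composition of three
such maps in two ways gives (ii). \fin

We now recall the properties of quantum minors
\cite[Sections 1.6, 1.7, 1.12]{MOL}. Let $t_{ij}(u)=\delta_{ij}u+E_{ij}$.
The quantum minor has two expansions,
\begin{eqnarray}
t^{i_1\dots i_m}_{j_1\dots j_m}(u)
&=&\sum_\pi{\rm sgn}\,\pi\;t_{i_{\pi(1)}j_1}(u)\cdots
t_{i_{\pi(m)}j_m}(u-m+1)\label{col}\\
&=&\sum_\pi{\rm sgn}\,\pi\;t_{i_1j_{\pi(1)}}(u-m+1)\cdots
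t_{i_mj_{\pi(m)}}(u).\label{row}
\end{eqnarray}
It is skew in the upper indices and in the lower indices, and it commutes
with every $E_{i_pj_q}$. By the quantum Sylvester theorem, the minors
$T_{ij}=t^{i,2\dots n}_{j,2\dots n}$ with $i,j\in\{1,n+1\}$ satisfy
$$
(u-v)[T_{ij}(u),T_{kl}(v)]=T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u).
$$
Put
$$
A(u)=T_{11}(u)=t^{1\dots n}_{1\dots n}(u),\qquad
B(u)=-T_{1,n+1}(u)=(-1)^n\,t^{1\dots n}_{2\dots n+1}(u).
$$
Then $A$ commutes with $\bq$ and $B$ commutes with $\bn$. The choice
(\ref{tau}) is made so that {\it both commute with $\bk$}. Furthermore,
$[A(u),A(v)]=[B(u),B(v)]=0$ and
\begin{equation}\label{AB}
(u-v)B(v)A(u)=(u-v-1)A(u)B(v)+A(v)B(u).
\end{equation}

\st{Lemma 4.} {\it Let $b(u)=\widehat{S(\beta(u))}$. Then
$$
\begin{array}{ll}
A(u)\ket=a(u)\ket,\qquad&B(u)\ket=\ket,\\[2pt]
\bra B(u)=\bra b(u),&\bra A(u)=u(u-1)\cdots(u-n+1)\bra .
\end{array}
$$
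The coefficients of $a$ commute, and so do those of $\beta$. The first and
third formulas extend to products of coefficients.}

\st{Proof.} For $B\ket$, use (\ref{col}). The rightmost factor
$t_{i,n+1}$ acts on $\ket$ as $-\delta_{in}$. The next one, with $i<n$,
acts as $-\delta_{i,n-1}$, and so on. For $\bra A$, use (\ref{col}) in the
same way from the left.

For $A\ket$, use (\ref{row}) with the indices in the order $n,\dots,1$.
Row $k$ then has the argument $u-k+1$. An entry $E_{kl}$ with $l>k$
commutes with all $E_{ij}$ with $j\le i<k$. Working from the right, we may
therefore replace each such entry by $\chi(E_{kl})$. What remains is a
Hessenberg determinant with $-1$ above the diagonal. Its expansion along
the leftmost factor is (\ref{arec}).

For $\bra B$, use (\ref{col}) and compute modulo $\bq U(\bl_n)$. Column $j$
has the argument $u-j+2$. An entry $E_{ij}$ with $i\ge j$ commutes with all
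$E_{kl}$ with $k<l<j$. Working from the left, we may therefore delete each
such entry. Expanding the remaining determinant along its last column, we
obtain $b_n$, where $b_0=1$ and
$$
b_k=-\sum_{i=1}^kb_{i-1}\Big(\prod_{j=i+1}^k(u-j+2)\Big)E_{i,k+1}.
$$
This is the image of (\ref{brec}) under $z\mapsto\widehat{S(z)}$.

Since $A$ commutes with $\bq$, we have $A(u)A(v)\ket=a(v)a(u)\ket$. The
left side is symmetric in $u,v$, and $W$ is free over $U(\bq)$. So the
coefficients of $a$ commute. The same argument applies to longer products.
It applies also to $B$, in the free right $U(\bn)$-module
$U(\bl_n)/\bq U(\bl_n)$. \fin

For a symmetric polynomial $f(\lambda_1,\dots,\lambda_n)$, let $f(A)$ be
its value when $\prod(u+\lambda_i)$ is replaced by $A(u)$. Define $f(a)$ in
the same way. Let $D_i$ be the shift $\lambda_i\mapsto\lambda_i-1$, and put
$$
D(v)=\sum_{i=1}^nL_i(v)D_i,\qquad
L_i(v)=\prod_{j\ne i}\frac{v+\lambda_j}{\lambda_j-\lambda_i}.
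$$

\st{Lemma 5.} {\it $B(v)f(A)\ket=(D(v)f)(A)\ket$.}

\st{Proof.} Put $\Lambda(u)=\prod(u+\lambda_i)$. We have
$$
D_i\Lambda(u)=\frac{u+\lambda_i-1}{u+\lambda_i}\Lambda(u)D_i,\qquad
\Lambda(v)L_i(u)=\frac{v+\lambda_i}{u+\lambda_i}\Lambda(u)L_i(v),
$$
and $(u-v-1)(u+\lambda_i)+v+\lambda_i=(u-v)(u+\lambda_i-1)$. Hence the pair
$\Lambda,D$ satisfies the same relation (\ref{AB}) as the pair $A,B$. Also
$D(v)1=1$ and $B(v)\ket=\ket$. Induction on the number of coefficients of
$\Lambda$ in a monomial $f$ now shows that $D(v)f$ is a symmetric
polynomial and that the formula holds. \fin

\st{Proposition 3.} {\it The series $J_n=\cf_n^{-1}$ inverts the pairing.}

\st{Proof.} We use induction on $n$, the case $n=0$ being trivial. Write
$$
(\tau_n\ot\tau_n)J_{n-1}=\sum_\alpha p_\alpha\ot z_\alpha,\qquad
\Psi_n^{-1}=\sum_\mu f_\mu(a)\ot y_\mu,
$$
where the $f_\mu$ are symmetric polynomials and
$$
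\psi(\lambda)=\sum_\mu f_\mu(\lambda)y_\mu
=\exp\Big\{-\sum_kX_k(\lambda)Y_k\Big\}.
$$
Then $J_n=\sum p_\alpha f_\mu(a)\ot z_\alpha y_\mu$.

By (\ref{XY}), $D_i\psi=\beta(-\lambda_i)\psi$. Since $\deg\beta\le n-1$,
Lagrange interpolation at the points $-\lambda_i$ gives
\begin{equation}\label{eigen}
D(v)\psi=\beta(v)\psi,\qquad \psi(0,-1,\dots,1-n)=1 .
\end{equation}

It suffices to check (\ref{inv}) for
$$
z=S(\beta(v_1))\cdots S(\beta(v_s))\,z',\qquad z'\in U(\bn\cap\bk).
$$
Indeed, $e_1,\dots,e_n$ span a complement to $\bn\cap\bk$ in $\bn$. By
(\ref{low}) and the Poincar\'e--Birkhoff--Witt theorem, these $z$ span
$U(\bn)$ modulo terms of arbitrarily large weight. By Lemma 3(i), such
terms do not affect any fixed weight component of (\ref{inv}).

Put $\eta=\bra B(v_1)\cdots B(v_s)$ and $w_\mu=f_\mu(A)\ket$. By Lemma 4,
the left side of (\ref{inv}) is
$$
\sum_{\alpha,\mu}\eta\big(\hat z'p_\alpha w_\mu\big)\,z_\alpha y_\mu .
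$$
Since $A$ and $B$ commute with $\bk$, the subalgebra $\bn\cap\bk$ acts on
$w_\mu$ by $\chi$, and $\eta$ vanishes on $(\bq\cap\bk)W$. The element
$\hat z'p_\alpha$ lies in $U(\bk)$. Ordering it with $\bq\cap\bk$ on the
left gives
$$
\eta(\hat z'p_\alpha w_\mu)=\bra\hat z'p_\alpha\ket\;\eta(w_\mu).
$$
So the double sum factorizes. The sum over $\alpha$ is $S(z')$ by the
induction hypothesis. By Lemmas 4 and 5 and by (\ref{eigen}), the sum over
$\mu$ is
$$
\big(D(v_1)\cdots D(v_s)\psi\big)(0,-1,\dots,1-n)
=\beta(v_1)\cdots\beta(v_s).
$$
The product of the two sums is $S(z)$. \fin

\st{Proof of Theorem 1.} Invert the identity of Lemma 3(ii) for $J_n$.
This gives the first equation (\ref{twist}) for $\cf_n$ on all
finite-dimensional rational modules. It then holds there for each weight
component separately. By Lemma 2 these components are finite sums, and such
modules separate the elements of $U(gl(n+1))^{\ot3}$. Hence (\ref{twist})
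holds in each order in $\xi$. \fin

\section{Full chains for simple Lie algebras}

Take any initial part $\theta_1,\dots,\theta_m$ of the cascade. Attach
$H_k,E_k,V_k,\sigma_k$ to the root $\theta_k$ of $g_k$ as in Section 3. Let
$\bl'\subset g_{m+1}$ be a Frobenius subalgebra with functional $c'$, and
let $\cf'$ be a twist of $U(g_{m+1})$ quantizing $r_{c'}$. The algebra
$g_{k+1}$ centralizes $H_k$ and $E_k$. By Proposition 1, the link
$\cl_{\theta_k}$ leaves its coproduct unchanged. Therefore
\begin{equation}\label{full}
\cf=\cf'\,\cl_{\theta_m}\cdots\cl_{\theta_1}
\end{equation}
is a twist. It quantizes $r_c$ for
$$
\bl=\bl'\oplus\bigoplus_{k=1}^m(\C H_k\oplus V_k\oplus\C E_k),\qquad
c=c'+\sum_kE_k^* .
$$
Indeed, the bracket of the $k$-th summand with a later one, or with $\bl'$,
lies in $V_k$, where $c$ vanishes. So the summands are mutually orthogonal.

\st{Theorem 2.} {\it Let $g$ be simple and let $\bl\supset{\bf N}^+$ be a
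Frobenius subalgebra. Suppose that $\bl$ is solvable, or that $g$ is not of
type $A$ or $E_6$. Then every $r_c$ with carrier $\bl$ is quantized, up to
an automorphism of $g$, by the chain {\rm(\ref{solv})}, or by the chain
{\rm(\ref{full})} with $\cf'$ equal to the image in $U(sl(4))^{\ot2}[[\xi]]$
of $\cf_3$ or of {\rm(\ref{211})}.}

\st{Proof.} Let $\bl$ be solvable, and take the whole cascade. By
Proposition 2, ${\bf t}$ has a basis $H_k+h_k$ with $h_k\in{\bf H}^\bot$.
The elements $h_k$ and $\sigma_k$ all commute. Each $h_k$ stays primitive,
because every link has weights that are multiples of a cascade root. The
element $\sigma_k$ becomes primitive after the $k$-th link and commutes with
the later links. Hence
\begin{equation}\label{solv}
\exp\Big\{\sum_kh_k\ot\sigma_k\Big\}\,\cl_{\theta_m}\cdots\cl_{\theta_1}
\end{equation}
is a twist. It quantizes $r_c$ for $c=\sum E_k^*$ on
${\bf t}\oplus{\bf N}^+$.

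Otherwise $g=so(2N)$ with $N$ odd. In the standard coordinates, take the
$m=N-3$ roots $\varepsilon_{2i-1}\pm\varepsilon_{2i}$ with $2i\le N-3$. Then
$g_{m+1}=so(6)\cong sl(4)$, with simple roots
$\alpha_N,\alpha_{N-2},\alpha_{N-1}$. By Proposition 2, it is enough to give
$\cf'$ for the parabolic subalgebras of $sl(4)$ with blocks $(3,1)$ and
$(2,1,1)$. The first case is Theorem 1.

The second case was treated in \cite{LYA}. We give a short direct
construction with a matrix jordanian twist (compare \cite{KLM}). For
$i,j\le2$ put $G_{ij}=\delta_{ij}+\xi E_{j,i+2}$. These entries commute.
Let
$$
{\cal M}=\exp\Big\{\sum E_{ij}\ot(\ln G)_{ij}\Big\}.
$$
Conjugation by ${\cal M}$ sends $E_{k,l+2}\ot1$ to
$\sum_iE_{i,l+2}\ot G_{ik}$. Hence
$\Delta_{\cal M}(G_{lk})=\sum_iG_{li}\ot G_{ik}$, and so
$(\id\ot\Delta_{\cal M}){\cal M}={\cal M}_{12}{\cal M}_{13}$. Together with
$(\Delta\ot\id){\cal M}={\cal M}_{13}{\cal M}_{23}$ this gives
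(\ref{twist}). The twist ${\cal M}$ is invariant under the diagonal $gl(2)$
spanned by $C_{ij}=E_{ij}+E_{i+2,j+2}$. Therefore
\begin{equation}\label{211}
\exp\Big\{\frac12(C_{11}-C_{22})\ot\ln(1+\xi C_{12})\Big\}\,{\cal M}
\end{equation}
is a twist. It quantizes $r_c$ on the span of $E_{ij}$, $E_{i,j+2}$,
$C_{11}-C_{22}$ and $C_{12}$. Here $c$ equals $1$ on $E_{13},E_{24},C_{12}$
and vanishes on the other basis elements. This span projects isomorphically
onto the required parabolic subalgebra of $sl(4)$. \fin

Formula (\ref{full}) also gives nonsolvable full carriers in the excluded
types. One may insert $\cf_n$ at any step $sl(n+1)\subset sl(n+1+2m)$ of
the cascade. One may also insert $\cf_5$ at the step $sl(6)\subset E_6$,
which quantizes a parabolic subalgebra of $E_6$ with Levi factor of type
$A_4$.

\section{The fundamental representation and an example}

Let $d$ be the defining representation of $gl(n+1)$ and $d^*$ its dual. Put
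$\xi=1$, and let $Z$ be the $n\times n$ matrix with diagonal entries
$Z_{kk}=k-2$, entries $Z_{k+1,k}=1$, and zeros elsewhere.

\st{Proposition 4.} {\it On $\C^n\oplus\C$ we have
$$
(d\ot\id)\Psi_n=\beta(Z)\oplus1,\qquad
(d^*\ot\id)\Psi_n=\beta(Z^t+1)^{-1}\oplus1 .
$$}

\st{Proof.} In both representations all products of two generators in
(\ref{arec}) vanish. Summing the linear terms on $\C^n$ gives
$$
\frac{d(a(u))}{\epsilon(a(u))}=1+(u-Z-1)^{-1},\qquad
\frac{d^*(a(u))}{\epsilon(a(u))}=1-(u-Z^t-1)^{-1}.
$$
The matrix $Z$ has distinct eigenvalues. On an eigenvector of $Z$ with
eigenvalue $k-2$, the multiset of the $\lambda_i$ is obtained from
$\{0,-1,\dots,1-n\}$ by replacing $1-k$ with $2-k$. For $d^*$ and $Z^t$ it
is replaced with $-k$. So $d(X_j)=(-Z)^j$ and $d^*(X_j)=-(-Z^t-1)^j$. On the
last basis vector all $X_j$ vanish. Now apply (\ref{XY}). \fin

The maps $\tau_k$ interchange $d$ and $d^*$, up to a change of basis and a
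trivial summand. So Proposition 4 evaluates every link of the chain, and
with it $(d\ot\id)\cf_n$.

For example, the chain for $sl(4)$ has three links. They are determined by
$$
\begin{array}{l}
a_1=u+E_{11},\qquad a_2=(u-1+E_{22})a_1+E_{21},\\[2pt]
a_3=(u-2+E_{33})a_2+E_{32}a_1+E_{31},\\[6pt]
\beta_1=1+E_{12},\qquad \beta_2=(1+E_{23})\beta_1+uE_{13},\\[2pt]
\beta_3=(1+E_{34})\beta_2+(u-1)E_{24}\beta_1+u(u-1)E_{14}.
\end{array}
$$
For $sl(3)$ the chain is
$\cf_2=\Psi_2\exp\{-E_{22}\ot\ln(1+E_{12})\}$. Writing $C=E_{11}+E_{22}$,
and $e_{ij}$ for $d(E_{ij})$, we get
$$
(\id\ot d)\cf_2^{-1}=1-E_{11}\ot e_{12}-C\ot e_{23}
+(E_{11}^2+E_{11}-E_{21})\ot e_{13}.
$$
One checks directly that this operator takes each $\ket\ot v$ to a singular
vector, as Proposition 3 requires.

\section{Conclusions}

The boundary $r$-matrix of Cremmer--Gervais type has a closed universal
twist in every rank. Its links are no longer built from primitive
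subalgebras. Their place is taken by two commutative families that
centralize the carrier of the preceding links. Outside the types $A$ and
$E_6$, every Frobenius subalgebra containing ${\bf N}^+$ now has an explicit
chain.

The natural complete statement would include all Frobenius subalgebras
containing ${\bf N}^+$ in these two types as well. We have not proved it.
For instance, our chains do not cover the maximal parabolic subalgebra of
$sl(5)$ with blocks $(2,3)$. When both blocks are larger than one, the
analogues of $A(u)$ and $B(u)$ are matrices with noncommuting entries, and
the scalar equation (\ref{eigen}) is no longer available. We have also not
considered carriers whose 2-cocycle is not a coboundary.

\end{document}
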